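\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\NB}{\mathrm{CNBW}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nv}{\mathsf{v}}
\newcommand{\ned}{\mathsf{e}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title[Transposition dynamics at every depth and degree]{Random transpositions on random regular graphs at every depth and every degree}
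\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superimpose $d$ random permutations of $n$ points, move them in time by common random transpositions, and reduce their size by running Chinese Restaurant Processes backwards. Ganguly and Pal studied the resulting array of regular graphs through three successive limits. We find the limits of its short cycle counts and smooth linear eigenvalue statistics, as random surfaces in dimension and time, with no growth condition relating $n$, $d$ and the size $m\to\infty$ of the observed graphs. For fixed $d$ we obtain a family of Poisson surfaces indexed by $\lim m/n\in[0,1]$. This extends the main theorem of Ganguly and Pal and corrects its limit. When $d\to\infty$ at any rate, the eigenvalue height function converges, as a process in a negative Sobolev space, to an explicit stationary evolution of the Gaussian Free Field. For $k\ge2$, the count of $k$-cycles follows the $k$th mode of this field if and only if $d^{k-1}=o(m^2)$. We also find its limit at and beyond this threshold.
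\end{abstract}

\maketitle

\section{Introduction}

We first describe the model and the results informally. The union of $d$ independent uniform permutations of $[n]=\{1,\dots,n\}$ is a random $2d$-regular multigraph, known as the permutation model. Ganguly and Pal \cite{GP} turned this graph into a function of two parameters. In \emph{time}, all the permutations are multiplied by one sequence of random transpositions. In \emph{dimension}, points are deleted from the cycles one after another, which reverses the Chinese Restaurant Process. The outcome is a sparse analogue of the array of minors of an evolving Wigner matrix.

Three numbers govern the model: the size $n$ at which the transpositions act, the size $m\le n$ at which the graphs are observed, and $d$. In \cite{GP} one first sends $n\to\infty$ with $n/m$ and $d$ fixed. One then sends $d\to\infty$ in the limiting object, and finally sends the \emph{depth} $\log(n/m)$ to infinity. Only the first of these limits concerns graphs, and the eigenvalues are tested only against polynomials.

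Here the three numbers vary together, subject only to $m\to\infty$. For fixed $d$, the cycle counts converge to Poisson surfaces whose law depends on $p=\lim m/n$. At infinite depth, where $p=0$, cycles die at gamma distributed rates. At finite depth a cycle can leave a given dimension and later return to it. This effect is missing from the limit stated in \cite{GP}. If $d\to\infty$, however quickly, smooth eigenvalue statistics converge to Gaussian surfaces, which assemble into an evolving Gaussian Free Field (GFF). The cycle counts, in contrast, go through a sequence of transitions. Once $d$ exceeds $m^{2/(k-1)}$, the fluctuation of the number of $k$-cycles is dictated by the loops.

\subsection{Formal description of the model}
For a permutation $\rho$ and a subset $B$ of its domain, let $\rho^B$ be the permutation of $B$ obtained by deleting all other points from the cycles of $\rho$. If $\rho$ is uniform, so is $\rho^B$.

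Let $\pi_1,\dots,\pi_d$ be independent uniform permutations of $[n]$. Independently, let $\tau_1,\tau_2,\dots$ be i.i.d.\ uniform transpositions of $[n]$, and let $K(\cdot)$ be a Poisson process of rate $m/2$. Put $\sigma_v=\tau_1\cdots\tau_{K(v)}$. Fix $y_0\in(0,1)$ and $S>0$. For
\[
\alpha=(y,v)\in R:=[y_0,1]\times[0,S],\qquad j=\lfloor my\rfloor,
\]
let $G(\alpha)$ be the graph on $[j]$ with an edge of \emph{color} $i$ from $x$ to $(\pi_i\sigma_v)^{[j]}(x)$ for each $x\in[j]$ and $i\in[d]$. Each $G(\alpha)$ has the law of the permutation model, even conditionally on the transpositions. Throughout the paper,
\begin{equation}\label{eq:regime}
m\to\infty,\qquad n=n(m)\ge m,\qquad m/n\to p\in[0,1].
\end{equation}
The last condition always holds along subsequences. We write $j_0=\lfloor my_0\rfloor$.

This is the model of \cite{GP} in other coordinates. There, transpositions arrive at total rate $n$ in a time variable $s$, their product $\sigma$ multiplies $\pi_i$ on the left, and points are deleted in the order $\sigma(n),\sigma(n-1),\dots$. Renaming $\sigma(x)$ as $x$ turns $\sigma\pi_i$ into $\pi_i\sigma$, and left and right products of uniform transpositions are equal in law as processes. So the models agree, with $s=mv/2n$. In \cite{GP} the size is driven by an independent Yule process $M$. One may condition on it and take $n=M_T$ and $m=M_{T-T_0}$. Since $e^{-t}M_t$ has a positive limit almost surely, our results apply with $y=e^t$ to the dimensions $T-T_0+t$ whenever $T-T_0\to\infty$. The setting of \cite[Theorem 1]{GP} is $p=1$, $v=2s$.

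\begin{rmk*}
One can also take $n=\infty$. For fixed $m$ and large $n$, the transpositions up to time $S$ are with high probability disjoint from each other and from $[m]$. By \eqref{eq:reduce} below, the array $G$ then converges in total variation to the model in which every transposition exchanges two newly seated customers. This gives a meaning to the chain on infinite towers of permutations that is described heuristically in \cite{GP}. By a diagonal argument, all our theorems hold for it with $p=0$.
\end{rmk*}

\subsection{Notation and definitions}
We use the language of words from \cite{JP,GP}. A walk reads the letter $\pi_i$ when it crosses an edge of color $i$ forwards, and $\pi_i^{-1}$ when it crosses it backwards. Let $\Ww_k$ be the set of cyclically reduced words of length $k$. A cycle determines such a word up to rotation and inversion. Let $C_w(\alpha)$ count the cycles of $G(\alpha)$ whose word is equivalent to $w$, and let $C_k(\alpha)$ count all cycles of length $k$. Let $\NB_k(\alpha)$ count the closed walks whose word lies in $\Ww_k$, which are the cyclically non-backtracking walks. Falling factorials are written $(x)_k$.

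\begin{defn}[Positions]
Position $i\in\mathbb Z/L\mathbb Z$ of $w\in\Ww_L$ lies between $w_i$ and $w_{i+1}$. It is a \emph{sink} if the exponents of these letters are $(+,-)$, a \emph{source} if they are $(-,+)$, and a \emph{passage} otherwise. Let $b(w)$ be the number of passages. A passage is \emph{removable} if $w_i=w_{i+1}$. To erase it is to merge these two letters into one.
\end{defn}

Let $\beta_\zeta$ be the mean measure of the collection of gaps $[s,s')$ of a rate $\zeta$ Poisson process on $\rr$, with $\beta_0$ the unit mass on the interval $\rr$. Thus $\beta_\zeta\{I\supseteq[v,v+\delta]\}=e^{-\zeta\delta}$. For $p>0$ let $\P(\Lambda=pj)=p(1-p)^j$, $j\ge0$. For $p=0$ let $\Lambda$ be exponential with mean one. For $\delta\ge0$ put
\begin{equation}\label{eq:phi}
a=e^{-p\delta},\qquad \ell=\int_0^\delta e^{-pt}\,dt,\qquad \phi(\delta)=\E e^{-\delta\Lambda}=\frac1{a+\ell}.
\end{equation}

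\begin{defn}[The limiting field]\label{def:limit}
Let $\chi$ be a Poisson point process of atoms $(w,r_1,\dots,r_L,I)$. Here $w\in\Ww_L$, the \emph{rank} $r_i$ of position $i$ is a function of time, and $I$ is a time interval. The intensity is the sum, over $L\ge1$ and $w\in\Ww_L$, of $1/2L$ times the product of the following measures.
\begin{enumerate}[(i)]
\item The rank of a sink or a passage is a constant, with Lebesgue measure on $[0,1]$.
\item The rank of a source starts from Lebesgue measure on $[0,1/p)$ and is resampled uniformly from this interval at rate $p$. If $p=0$ it is constant.
\item The interval $I$ has measure $\E\beta_\zeta$, where $\zeta=p\,b(w)+\Lambda_1+\dots+\Lambda_L$ and the $\Lambda_i$ are independent copies of $\Lambda$.
\end{enumerate}
Position $i$ is \emph{retained} at $(y,v)$ if $r_i(v)\le y$. An atom is \emph{visible} at $(y,v)$ if $v\in I$, some position is retained, and every position that is not retained is removable. Its visible word is obtained by erasing the positions that are not retained. Let $N_w(\alpha)$ count the atoms visible at $\alpha$ with visible word equivalent to $w$, and let $N_k(\alpha)$ count those with visible word of length $k$.
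\end{defn}

We write $\Rightarrow$ for weak convergence in the two-parameter Skorokhod space on $R$ \cite{BW,Neu}. Its topology is uniform convergence up to small deformations of the two axes. A family of fields converges if every finite subfamily converges as a vector-valued field.

\section{Main results}

\begin{thm}\label{thm:poisson}
Fix $d\ge1$ and assume \eqref{eq:regime}. Then $(C_w)_w\Rightarrow(N_w)_w$.
\end{thm}

Now let the degree grow. Define
\[
X_k=\frac{2k(C_k-\E C_k)}{(2d-1)^{k/2}},\qquad Y_k=\frac{\NB_k-\E\,\NB_k}{(2d-1)^{k/2}}.
\]
Note that $X_1=Y_1$. For $\alpha=(y,v)$ and $\alpha'=(y',v')$ with $y\le y'$, take $\delta=|v-v'|$ in \eqref{eq:phi} and set
\begin{equation}\label{eq:gamma}
c=a+(1-a)py',\qquad \gamma_\pm=\frac{y\,(a\pm\sqrt c)}{2\,(ay'+\ell)}.
\end{equation}

\begin{thm}\label{thm:gauss}
Assume \eqref{eq:regime}, and let $d=d(m)\to\infty$ at any rate.
\begin{enumerate}[(i)]
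\item We have $(Y_k)_{k\ge1}\Rightarrow(U_k)_{k\ge1}$, where the $U_k$ are independent continuous centered Gaussian fields with
\begin{equation}\label{eq:cov}
\Cov\big(U_k(\alpha),U_k(\alpha')\big)=2k\,(\gamma_+^k+\gamma_-^k).
\end{equation}
\item Let $k\ge2$ and $\theta_k=(2d)^{(k-1)/2}/m$. Then, in probability,
\[
\frac1{1+\theta_k}\,\sup_R\Big|X_k-Y_k+\frac{k\theta_k}{y}\,Y_1\Big|\longrightarrow0.
\]
Hence $X_k\Rightarrow U_k-k\theta U_1/y$ if $\theta_k\to\theta<\infty$, and $X_k/\theta_k\Rightarrow-kU_1/y$ if $\theta_k\to\infty$. In particular, $X_k\Rightarrow U_k$ if and only if $d^{k-1}=o(m^2)$.
\end{enumerate}
\end{thm}

The eigenvalues do not feel these thresholds. Let $\lambda_i(\alpha)$ be the eigenvalues of the undirected adjacency matrix of $G(\alpha)$, in which a loop counts twice, divided by $2\sqrt{2d-1}$. Put
\[
\Ll_f=\sum_if(\lambda_i)-\E\sum_if(\lambda_i),\qquad \hat f_k=\frac2\pi\int_0^\pi f(\cos\vartheta)\cos k\vartheta\,d\vartheta,
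\]
and
\[
U_k^{(d)}=(2d-1)^{-k/2}\sum_{l\mid k}2l\,(N_l-\E N_l).
\]
Call $f$ \emph{admissible} if, for some $r\ge41$, it lies in $C^r(\rr)$ and $f^{(r)}$ is bounded. All polynomials are admissible.

\begin{thm}\label{thm:eig}
Assume \eqref{eq:regime}. Jointly over admissible $f$,
\[
\Ll_f\Rightarrow\frac12\sum_{k\ge1}\hat f_kU_k^{(d)}\quad\text{if $d$ is fixed},\qquad
\Ll_f\Rightarrow\frac12\sum_{k\ge1}\hat f_kU_k\quad\text{if $d\to\infty$}.
\]
The series converge in $L^2$ at each point. The first has a version in the Skorokhod space, and the second has a continuous version.
\end{thm}

For $z=ye^{i\vartheta}$ in the half-disc $\mathbb D_+=\{|z|<1,\ \Im z>0\}$, let $H(z,v)$ be $\sqrt{\pi/2}$ times the centered number of eigenvalues $\lambda_i(y,v)\ge\cos\vartheta$. This is the height function.

\begin{thm}\label{thm:gff}
Assume \eqref{eq:regime}, and let $d\to\infty$ at any rate. For every $\psi\in C_c^\infty(\mathbb D_+)$, the process $v\mapsto\psi H(\cdot,v)$ converges weakly in $D([0,S],H^{-42}(\rr^2))$ to $\psi\mathcal H$. Here $\mathcal H$ is the continuous centered Gaussian process of distributions with covariance kernel
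\begin{equation}\label{eq:kernel}
\frac1{2\pi}\sum_{\pm}\log\left|\frac{1-\gamma_\pm e^{i(\vartheta+\vartheta')}}{1-\gamma_\pm e^{i(\vartheta-\vartheta')}}\right|.
\end{equation}
At each time, $\mathcal H$ is the zero boundary GFF on the upper half plane, restricted to $\mathbb D_+$.
\end{thm}

The smoothness indices $41$ and $42$ come from the method, and we do not claim that they are sharp.

\subsection{Earlier work and comparison with Wigner matrices}
The closest work is \cite{GP}, and our comparison is with its arXiv version. For $p=0$ we have $\gamma_-=0$ and $\gamma_+=y/(y'+\delta)$. With $y=e^u$, formula \eqref{eq:cov} is then the covariance in \cite[Theorem 3]{GP}. So the field reached there by three iterated limits is the limit of the Chebyshev statistics of the graphs themselves, however $m$, $n/m$ and $d$ tend to infinity.

For $p=1$ and $d\ge2$, our field differs from that of \cite[Theorem 1]{GP}. The argument in \cite[Section 4.1]{GP} uses that a surviving cycle has its vertices carried along by $\sigma$, so that they are deleted at the same dimensions at all times. But left multiplication does not move a source, while it does change the place of that vertex in the order of deletion. This is the resampling in Definition \ref{def:limit}(ii). Accordingly, the covariance in \cite[Theorem 2]{GP} is \eqref{eq:cov} with $c$ replaced by $1$. For example, take $k=2$ and $y=y'<1$, and let $\delta\to\infty$. That formula tends to $2y^2$, whereas \eqref{eq:cov} tends to $2y^3$. The discrepancy disappears at infinite depth.

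For a single graph, Poisson and Gaussian limits of linear eigenvalue statistics were proved in \cite{DJPP}, with fixed or slowly growing degree. Coste, Lambert and Zhu \cite{CLZ} treat traces in the directed model for $d=n^{o(1)}$, and Lee \cite{Lee} treats certain mesoscopic scales in the uniform model of fixed degree. The evolution in dimension alone is due to Johnson and Pal \cite{JP}. Johnson's thesis \cite{J} derives GFF fluctuations for it from Poisson approximations whose errors are powers of $d$ divided by the size. Theorem \ref{thm:gauss}(ii) is reminiscent of the work of Sah and Sawhney \cite{SS} on dense uniform regular graphs, where subgraph counts are governed by the shortest cycles.

For minors of evolving Wigner matrices, Borodin \cite{Bor} shows that the $k$th Chebyshev statistic has covariance proportional to $k\gamma^k$ for a single function $\gamma$. Our covariance has this form at infinite depth. When $p>0$ a second root appears at unequal times. It is negative, and it couples opposite ends of the spectrum in \eqref{eq:kernel}.

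Several of our tools are borrowed. Counting subgraphs by edges minus vertices follows \cite{Nica,LP}. The symmetrization and chaining in Lemma \ref{lem:tight} are standard for $U$-processes \cite{dlPG}. Section \ref{sec:eig} combines the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} with the forward and backward martingales of Lyons and Zheng \cite{LZ}. The polynomial method is applied to smooth multi-trace statistics of classical ensembles in \cite{CN}.

\section{Properties of the limiting field}

The intensity of $\chi$ is invariant under rotation of positions. So, on atoms with exactly $l$ positions of a specified kind, we may replace the factor $1/2L$ by $1/2l$ if we require position $0$ to be of that kind. We call this \emph{rerooting}.

\begin{lemma}\label{lem:mass}
The atoms that use $r$ colors and are visible with length at most $k$ somewhere in $R$ have total intensity at most $Cd^r$, where $C=C(k,y_0,S)$. At a fixed point of $R$, the $N_l$ are independent Poisson variables with means $|\Ww_l|/2l$.
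\end{lemma}

\begin{proof}
Consider such atoms with words of length $L$. The retained positions and the visible word can be chosen in at most $CL^kd^r$ ways, and they determine $w$. At least $L-k$ positions are passages with rank in $(y_0,1]$. The source ranks that visit $[0,1]$ during $[0,S]$ have measure at most $1+S$. The intervals that meet $[0,S]$ have measure $1+S\,\E\zeta\le1+SL$. The first claim follows because $\sum_LL^{k+1}(1-y_0)^L<\infty$.

For the second claim, reroot at a retained position. Each retained position has mass $y$. Each visible letter contributes $\sum_{j\ge0}(1-y)^j=1/y$ for its erased positions.
\end{proof}

\subsection{Gaussian limits and the covariance}

\begin{lemma}\label{lem:cov}
As $d\to\infty$, all joint moments of the variables $U^{(d)}_k(\alpha)$ converge to those of independent centered Gaussian fields with covariances \eqref{eq:cov}.
\end{lemma}

\begin{proof}
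A joint cumulant of sums over a Poisson process is the integral of the product of the summands. By Lemma \ref{lem:mass}, the cumulant with indices $k_1,\dots,k_s$, where $s\ge2$, is $O(d^{\min k_i-\sum k_i/2})$. It tends to zero unless $s=2$ and $k_1=k_2=k$. In that case only atoms with $k$ colors that are visible with length $k$ at both $\alpha$ and $\alpha'$ matter.

The word of such an atom consists of $k$ runs of different colors. The same $k$ positions are retained at both points, and the others have rank in $(y',1]$. The intervals containing both times have measure $\phi(\delta)^La^{b(w)}$. Reroot at a retained position. Summing over the length of one run gives
\[
\sum_{j\ge0}\phi(\delta)^{j+1}\big(a(1-y')\big)^j=\frac1{ay'+\ell}.
\]
A retained passage contributes $ay$, a sink contributes $y$, and a source contributes $y(a+(1-a)py')=cy$. Summing over colors and exponents, the total intensity is
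\[
\frac{(d)_k}{2k}\Big(\frac y{ay'+\ell}\Big)^k\tr\begin{pmatrix}a&1\\c&a\end{pmatrix}^k=\frac{2^k(d)_k}{2k}(\gamma_+^k+\gamma_-^k).
\]
Multiply by $4k^2(2d-1)^{-k}$ and let $d\to\infty$.
\end{proof}

\section{Weak convergence of cycle counts}

\subsection{Outline of the argument}
An edge of $G(\alpha)$ comes from a path of length about $n/m$ in the graph on $[n]$, so at large depth short cycles come from long ones. However, only $O(m)$ points are observed or transposed, and all others can be deleted at the start. We then condition on the transpositions, which makes the colors independent. The whole history of a cycle becomes one event about a few values of the permutations, and these events are approximately Poisson. Independence of the colors also lets us pass from fixed to arbitrary $d$.

\subsection{The environment}
We call the transpositions up to time $S$, together with their times, the \emph{environment}. Let $V$ be the union of $[m]$ and their supports. Since $\sigma_v$ fixes every point outside $V$,
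\begin{equation}\label{eq:reduce}
(\pi_i\sigma_v)^V=\pi_i^V\sigma_v .
\end{equation}
Given the environment, the $\pi_i^V$ are independent and uniform. Let $\widehat G(v)$ be the graph on $V$ of the permutations \eqref{eq:reduce}. Each edge of $G(y,v)$ \emph{lifts} to a directed path of the same color in $\widehat G(v)$ whose interior avoids $[\lfloor my\rfloor]$. Different edges of one color have lifts with disjoint interiors.

Take two copies of $V$, whose elements we call \emph{out-ports} and \emph{in-ports}, and view $\pi_i^V$ as a matching from out-ports to in-ports. At time $v$, vertex $x$ is made of the in-port $x$ and the out-port $\sigma_v(x)$. A \emph{contact} at $x$ is a triple $(x,x',I)$, where $I$ is a maximal subinterval of $[0,S]$ on which $\sigma_v(x)=x'$. It is \emph{active} during $I$. Each transposition ends two contacts and starts two. Two different contacts are \emph{parallel} if they have the same ports. Ports and contacts are both called \emph{joints}.

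The rank of a vertex $x$ is $x/m$ if $x\le m$, and $\infty$ otherwise. Each joint has a \emph{mark}. An in-port $x$ is marked by the rank of $x$. An out-port $x'$ is marked by the rank of $\sigma_v^{-1}(x')$, as a function of $v$. A contact $(x,x',I)$ is marked by the rank of $x$ and by $I$. We topologize marks by their combinatorial type and their \emph{parameters}, which are the finite ranks and the jump times or endpoints in $(0,S)$. In the limiting measures we intersect intervals with $[0,S]$, discard empty ones, and replace ranks above $1$ by $\infty$.

\begin{lemma}\label{lem:env}
Let $\kappa=1/\phi(S)$. The limits in {\rm(E1)} and {\rm(E3)} hold in probability, and {\rm(E2)} holds with probability tending to one.
\begin{enumerate}
\item[(E1)] $|V|/m\to\kappa$, and $K(v)/m\to v/2$ uniformly on $[0,S]$.
\item[(E2)] Each port lies in at most $\log m$ contacts. At most $\log m$ contacts have a parallel.
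\item[(E3)] Give each joint weight $1/m$. The measures of marks of in-ports of finite rank, of out-ports whose rank is finite at some time, and of contacts of finite rank converge weakly. The limits are, respectively, Lebesgue measure on $[0,1]$, the measure of Definition \ref{def:limit}(ii) on paths that visit $[0,1]$, and $\mathrm{Leb}\otimes\beta_p$. For contacts of infinite rank, the limit is a finite measure $\beta^*$ with
\[
\beta^*\{I\supseteq[v,v+\delta]\}=\kappa-1/\phi(\delta),\qquad 0\le v\le v+\delta\le S.
\]
In each limit the parameters have a joint density.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_m=m/n$. Each point of $[n]$ is hit by transpositions at rate $p_m$, and the position $\sigma_v^{-1}(x')$ of an out-port jumps at rate $p_m$ to a uniform other point. This identifies the mean measures in the first three cases of (E3). When $p=0$, we use here that the expected number of hits on $[m]$ is $o(m)$.

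For contacts of infinite rank, the mean measure is $\frac{1-p_m}{p_m}\beta_{p_m}$, restricted to intervals that meet $[0,S]$ but do not contain it. It gives mass $\frac{1-p_m}{p_m}(e^{-p_m\delta}-e^{-p_mS})\to\kappa-1/\phi(\delta)$ to the displayed set. This measure clearly converges if $p>0$. If $p=0$, it converges to the measure carried by the intervals $[0,t)$ and $[t,S]$, each with density $dt$. Similarly $\E|V|/m\to\kappa$.

Inserting one extra transposition changes boundedly many marks, since it splits two intervals and exchanges the future paths of two out-ports. The Poincar\'e inequality for Poisson processes \cite{LaP} bounds a variance by the integrated mean square effect of inserting one point. So $|V|$, and the sum of any bounded function over the marks, have variance $O(m)$. With the law of large numbers for $K$, this proves (E1) and (E3).

The expected number of ports that are hit at least $t\ge1$ times is at most $2n(p_mS)^t/t!\le2mS^t/t!$. This tends to zero for $t=\lfloor\log m\rfloor$. Parallel contacts occur when an out-port revisits a point. Given that it makes $J$ jumps, the expected number of pairs of visits to a common point is at most $J^2/(n-1)$. So the expected number of parallel pairs is $O(1)$, and (E2) follows.
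\end{proof}

Every subsequence has a further subsequence along which (E1)--(E3) hold almost surely. Also, $\E C_k$ and $\E\,\NB_k$ are unchanged by conditioning on the environment. It is therefore enough to prove Theorems \ref{thm:poisson} and \ref{thm:gauss} for a \emph{deterministic} sequence of environments satisfying (E1)--(E3). We fix such a sequence for the rest of this section.

\subsection{Subgraphs over the whole rectangle}
Let $F$ be a fixed directed graph with colored edges, having $\nv$ vertices and $\ned$ edges. Let $\inj_F(\alpha)$ count its color-preserving embeddings in $G(\alpha)$. Given an embedding in $G(y,v)$, record the contacts active at time $v$ at the vertices of $F$ and, in order, at the interior vertices of the lift of each edge. An \emph{occurrence} of $F$ is a record that arises for at least one $(y,v)\in R$. Its \emph{stretch} is the number of interior entries.

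\begin{lemma}\label{lem:occ}
There are $C<\infty$ and $\varepsilon>0$ such that, for all large $m$ and all $h\ge0$, the expected number of occurrences of $F$ with stretch $h$ is at most $Cm^{\nv-\ned}e^{-\varepsilon h}$. For those containing a given contact, the bound is $Cm^{\nv-\ned-1}e^{-\varepsilon h}$.
\end{lemma}

\begin{proof}
Choose the lengths of the lifts, and single out an entry of the record with the latest starting time. The number of choices is at most polynomial in $h$. There are $O(m)$ choices for the contact at this entry. All contacts of the record are active at its starting time, so every other entry is determined by its vertex.

Each remaining vertex of $F$ has at most $m$ choices. Let $h_i$ be the number of remaining interior entries on lifts of color $i$. They can be chosen in at most $(|V|-j_0)_{h_i}$ ways. The record prescribes $h_i+t_i$ distinct values of $\pi_i^V$, where $\sum t_i$ equals $\ned$ plus the number of interior entries singled out. For large $m$,
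\[
\frac{(|V|-j_0)_{h_i}}{(|V|)_{h_i+t_i}}\le\frac1{(|V|)_{t_i}}\Big(\frac{|V|-j_0}{|V|-t_i}\Big)^{h_i}\le Cm^{-t_i}\Big(1-\frac{y_0}{2\kappa}\Big)^{h_i}.
\]
Multiplying over the colors gives the first bound. For the second, also single out the entry that holds the given contact. It has one choice in place of $O(m)$.
\end{proof}

Let $\mathcal A$ be the linear span of the fields $\inj_F$, where $F$ is connected and contains a cycle. A \emph{break} of $g\in\mathcal A$ is a value of one coordinate at which $g$ jumps for some value of the other coordinate.

\begin{cor}\label{cor:breaks}
If $g\in\mathcal A$, every moment of $\sup_R|g|$ is bounded as $m\to\infty$. The expected number of breaks in a fixed interval of length $\delta$, on either axis, is at most $C\delta+o(1)$.
\end{cor}

\begin{proof}
A power of $\inj_F$ is a linear combination of fields $\inj_{F'}$ in which every component of $F'$ contains a cycle, so that $\ned\ge\nv$. Moreover $\sup_R\inj_{F'}$ is at most the number of occurrences of $F'$. Lemma \ref{lem:occ} gives the first claim.

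A break at $y=j/m$ requires an occurrence that contains a contact at vertex $j$. A break at time $v$ requires an occurrence that contains a contact starting or ending at $v$. Each contact lies in an occurrence with probability $O(1/m)$. By (E1) and (E3), the number of relevant contacts is at most $C\delta m+o(m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poisson}}

\noindent\textbf{Step 1.} A \emph{circuit} is a word $w\in\Ww_L$ with an in-port at each sink, an out-port at each source and a contact at each passage, such that no port is used at two positions. We require that every non-removable position, and at least one position, has finite rank at some time. Each letter prescribes one value of one $\pi_i^V$, which we call an edge of the circuit. These $L$ edges are distinct and compatible, because $w$ is cyclically reduced. The circuit is \emph{present} if all of them occur. This has probability $(1+o(1))(\kappa m)^{-L}$. We identify circuits up to rotation and reversal. Each class has $2L$ members.

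Fix $L_0$. We claim that the words and marks of the present circuits of length at most $L_0$ converge to a Poisson process. Its intensity on a word of length $L$ is $\kappa^{-L}/2L$ times the product of the limiting measures in (E3).

\medskip\noindent\textbf{Step 2.} We prove the claim by computing factorial moment measures, so consider ordered $r$-tuples of distinct circuits. Call a list of joints \emph{generic} if no two share a port, no two have ports that lie in a common contact, and none is a contact with a parallel. By (E2), all but a fraction $O(\log^2m/m)$ of the lists of a given bounded length are generic. A tuple with generic joints and total length $L'$ is present with probability $(1+o(1))(\kappa m)^{-L'}$. By (E3), these tuples contribute the $r$-fold product of the claimed intensity. We must show that the others contribute $o(1)$.

Non-generic tuples with pairwise disjoint edge sets contribute $O(\log^2m/m)$. For tuples that share edges, choose the circuits one at a time. Suppose the next circuit has length $L$ and has $t$ new edges, which cost a probability factor $O(m^{-t})$. If $t=L$, there are $O(m^L)$ choices. If $t<L$, each joint next to an old edge has $O(\log m)$ choices, and there are at most $\max(t-1,0)$ other joints. So every step contributes at most a power of $\log m$, and a step with $0<t<L$ contributes $m^{-1+o(1)}$.

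It remains to treat tuples in which the first step with $t<L$ has $t=0$. The circuits before this step have disjoint edge sets. If their joints were generic, any joint linking two of their edges would be one of their own joints, and the new circuit would repeat one of them. So they are not generic, and this case also contributes $m^{-1+o(1)}$. The claim follows.

\medskip\noindent\textbf{Step 3.} Fix $k$. By Lemma \ref{lem:occ}, the probability that some cycle of length at most $k$, in some $G(\alpha)$, has a lift longer than $L_0$ is $O(e^{-\varepsilon L_0})$. The probability that some $\widehat G(v)$ has a subgraph with $\nv<\ned\le L_0$ is $O(1/m)$. Indeed, each vertex has $O(m)$ possible contacts, and each edge costs $O(1/m)$.

Exclude both events. Then every closed walk in $\widehat G(v)$ with at most $L_0$ edges, all distinct, is a cycle. Such cycles correspond bijectively to present circuits of length at most $L_0$ whose contacts are all active at $v$. A cycle of $\widehat G(v)$ is the lift of a cycle of $G(y,v)$ exactly when it has a vertex of rank at most $y$ and all its vertices of larger rank are removable passages. Hence, for $|w|\le k$, the field $C_w$ is obtained from these circuits by the visibility rule of Definition \ref{def:limit}. Here $I$ is the intersection of $[0,S]$ with the intervals of the contacts.

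In the limiting process of Step 1, the parameters are almost surely distinct and no rank equals $y_0$ or $1$. At such a configuration the field depends continuously on the atoms, since nearby parameters can be matched by piecewise linear deformations of the axes. So the fields built from circuits of length at most $L_0$ converge weakly.

\medskip\noindent\textbf{Step 4.} Consider the limiting process of Step 1 with no bound on the length. Erase from each atom the removable passages of infinite rank, and keep only the intersection $I$ of all its intervals. Discard the atom if $I$ is empty. This does not change the field, and it yields another Poisson process.

To compute its intensity, reroot at a position that is not erased. Fix the resulting word $w\in\Ww_L$ and the event $I\supseteq[v,v+\delta]$. By (E3), summing over the passages erased from one letter gives
\[
\sum_{j\ge0}\Big(\frac{\kappa-1/\phi(\delta)}{\kappa}\Big)^j=\kappa\,\phi(\delta).
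\]
The intensity of the event is therefore $\phi(\delta)^Le^{-p\delta b(w)}/2L$ times the measures of the ranks. Such events determine a measure on non-degenerate intervals, so the process is $\chi$, observed during $[0,S]$. By Lemma \ref{lem:mass}, finitely many atoms are ever visible in $R$ with length at most $k$. Letting $L_0\to\infty$ completes the proof. \qed

\medskip
The edges of a cyclically non-backtracking walk form either a cycle or a graph with $\ned>\nv$. So for fixed $d$, Lemma \ref{lem:occ} shows that $\NB_k=\sum_{l\mid k}2lC_l$ on all of $R$ with probability $1-O(1/m)$. By Corollary \ref{cor:breaks},
\begin{equation}\label{eq:fixedY}
(Y_k)_k\Rightarrow(U_k^{(d)})_k\qquad\text{for fixed $d$},
\end{equation}
and joint moments at fixed points of $R$ converge as well.

\subsection{Growing degree}
Call a sequence of fields \emph{$C$-tight} if its value at each point is tight and its modulus of continuity
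\[
\omega_\delta(\Xi)=\sup\{|\Xi(\alpha)-\Xi(\alpha')|:\ |\alpha-\alpha'|\le\delta\}
\]
tends to zero in probability as $m\to\infty$ and then $\delta\to0$. Together with convergence of finite dimensional laws, this implies weak convergence to a continuous field.

Let $\E_i$ denote integration over $\pi_i$. Suppose $g\in\mathcal A$ uses only colors in $[r]$. For $J\subseteq[r]$ with $|J|=t\ge1$, define the Hoeffding projection and its normalized sum
\[
g_J=\prod_{i\in J}(1-\E_i)\prod_{i\notin J}\E_i\;g,\qquad \Xi_{g,J}=d^{-t/2}\sum_{\iota:J\hookrightarrow[d]}g_J^\iota .
\]
The superscript means that colors are renamed by the injection $\iota$. Then
\begin{equation}\label{eq:hoeff}
\sum_{\iota:[r]\hookrightarrow[d]}(g^\iota-\E g)=\sum_{J\ne\emptyset}(d-t)_{r-t}\,d^{t/2}\,\Xi_{g,J}.
\end{equation}

\begin{lemma}\label{lem:tight}
If $d\to\infty$, then $\Xi_{g,J}$ is $C$-tight. If moreover $\E g(\alpha)^2\to0$ for every $\alpha$, then $\sup_R|\Xi_{g,J}|\to0$ in probability.
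\end{lemma}

\begin{proof}
Terms with different ranges $\iota(J)$ are orthogonal, so $\E\,\Xi_{g,J}(\alpha)^2\le t!\,\E g(\alpha)^2$. Both claims follow once we control $\omega_\delta$. We may take $J=[t]$.

Assign each color independently to one of $t$ equally likely classes $I_1,\dots,I_t$. Then $\Xi_{g,J}$ is $t^t$ times the average, over this assignment, of the sum restricted to $\iota\in I_1\times\dots\times I_t$. It suffices to bound $\E\omega_\delta$ for the restricted sum, uniformly in the classes.

For independent $\Psi_i$ and independent random signs $\epsilon_i$, every seminorm satisfies $\E\|\sum(\Psi_i-\E\Psi_i)\|\le2\E\|\sum\epsilon_i\Psi_i\|$. Apply this in each class in turn, and then use Jensen's inequality to undo the integration over colors outside $J$. We obtain the bound $2^t\E\omega_\delta(\Xi')$, where
\[
\Xi'=d^{-t/2}\sum_{\iota\in I_1\times\dots\times I_t}\epsilon_{\iota(1)}\cdots\epsilon_{\iota(t)}\,g_\iota .
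\]
Here $g_\iota$ is $g$ evaluated at $\pi_{\iota(1)},\dots,\pi_{\iota(t)}$ and at $r-t$ new uniform permutations, drawn independently for each $\iota$. Put
\[
A=d^{-t}\sum_\iota\sup_Rg_\iota^4,\qquad B=d^{-t}\sum_\iota\#\{\text{breaks of }g_\iota\},
\]
and define the pseudometric $\varrho(\alpha,\alpha')=d^{-t}\#\{\iota:g_\iota(\alpha)\ne g_\iota(\alpha')\}$. Let $\eta\le1$ be its supremum over $|\alpha-\alpha'|\le\delta$. By Corollary \ref{cor:breaks}, $\E A$ and $\E B$ are bounded.

Condition on all the permutations. By Bonami's inequality \cite{dlPG}, a polynomial of degree $t$ in random signs has $L^{32}$ norm at most $31^{t/2}$ times its $L^2$ norm. With the Cauchy--Schwarz inequality this gives
\[
\|\Xi'(\alpha)-\Xi'(\alpha')\|_{32}\le CA^{1/4}\varrho(\alpha,\alpha')^{1/4}.
\]
Give each break weight $d^{-t}$. Each axis can be cut into at most $1+2^{s+1}B$ half-open intervals whose interiors carry weight at most $2^{-s-1}$. So $(R,\varrho)$ has a $2^{-s}$-net of size at most $C(1+B)^24^s$. Consider pairs of points from the nets of levels $s$ and $s+1$ at distance at most $3\cdot2^{-s}$. The largest increment of $\Xi'$ over these pairs has mean at most
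\[
C\big((1+B)^416^s\big)^{1/32}A^{1/4}2^{-s/4}=CA^{1/4}(1+B)^{1/8}2^{-s/8}.
\]
Chain from the last level with $2^{-s}\ge\eta$, and then remove the conditioning by H\"older's inequality. This yields
\[
\E\omega_\delta(\Xi')\le C\,\E\big[A^{1/4}(1+B)^{1/8}\eta^{1/8}\big]\le C(\E\eta)^{1/8}.
\]

Finally, choose $O(1/\delta)$ intervals of length $2\delta$ on each axis so that every interval of length $\delta$ lies in one of them. For each chosen interval, consider $d^{-t}$ times the number of $\iota$ such that $g_\iota$ has a break there. Its mean is at most $C\delta+o(1)$. Its variance is $O(1/d)$, since disjoint tuples give independent terms. As $\eta$ is at most twice the largest of these variables, $\limsup\E\eta\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
For $w\in\Ww_k$, let $\fix_w(\alpha)$ count the vertices from which the walk reading $w$ is closed. Let $\cyc_w(\alpha)$ count those from which it is a $k$-cycle. Both fields lie in $\mathcal A$, and
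\[
\NB_k=\sum_{w\in\Ww_k}\fix_w,\qquad 2kC_k=\sum_{w\in\Ww_k}\cyc_w .
\]
Suppose color $i$ occurs exactly once in $w$. Rotate $w$ into the form $u\pi_i^{\pm1}$, and let $Z_u\in\mathcal A$ count the vertices from which the walk reading $u$ visits some vertex twice. With $j=\lfloor my\rfloor$, the last letter closes a given walk with probability $1/j$. Hence
\begin{equation}\label{eq:single}
\E_i\,\fix_w=1,\qquad \E_i(\fix_w-\cyc_w)=Z_u/j .
\end{equation}

\noindent\textbf{Step 1.} Fix indices $k_1,\dots,k_s$ with sum $k_*$, and points $\alpha_1,\dots,\alpha_s$. Let $M_m(d)$ be the mean of the product of the centered variables $\NB_{k_l}(\alpha_l)$, and expand it over tuples of words. By \eqref{eq:single}, a tuple contributes zero if some color occurs exactly once in it. By symmetry of the colors,
\[
M_m(d)=\sum_{1\le r\le k_*/2}\binom dr\mu_r(m),
\]
where $\mu_r(m)$ does not depend on $d$. By \eqref{eq:fixedY}, $M_m(d)$ has a limit $M(d)$ for every fixed $d$. So every $\mu_r(m)$ converges, and
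\[
\sup_{d\ge1}\ (2d-1)^{-k_*/2}\,|M_m(d)-M(d)|\longrightarrow0 .
\]
Lemma \ref{lem:cov} and the method of moments now give the finite dimensional convergence in (i).

\medskip\noindent\textbf{Step 2.} Call $w\in\Ww_k$ a \emph{pattern} if its colors are $1,\dots,r$ in order of first appearance. Every word arises from a unique pattern by a unique injection $[r]\hookrightarrow[d]$. Apply \eqref{eq:hoeff} with $g=\fix_w$ for each pattern $w$. This writes $Y_k$ as a bounded number of fields $\Xi_{g,J}$ with coefficients
\begin{equation}\label{eq:coef}
O\big(d^{\,r-t/2-k/2}\big).
\end{equation}
Call $J$ \emph{full} if it contains every color that occurs exactly once in $w$. By \eqref{eq:single}, only full sets contribute to $Y_k$. A full set has $t+2(r-t)\le k$, so \eqref{eq:coef} is bounded. By Lemma \ref{lem:tight}, $Y_k$ is $C$-tight. This proves (i).

\medskip\noindent\textbf{Step 3.} Expand $Y_k-X_k$ in the same way, with $g=\fix_w-\cyc_w$. First let $J$ be full. Either \eqref{eq:coef} tends to zero, or $t+2(r-t)=k$. In the second case each color of $J$ occurs once, so $w$ is not a proper power. Then $g$ counts only graphs with $\ned>\nv$, and $\E g(\alpha)^2\to0$ by Lemma \ref{lem:occ} and Corollary \ref{cor:breaks}. In both cases the term tends to zero uniformly on $R$, in probability.

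If $J$ is not full, \eqref{eq:single} gives $\Xi_{g,J}=\Xi_{Z_u,J}/j$. By Lemma \ref{lem:tight}, the supremum of the term is of order at most $d^{r-t/2-k/2}/m$ in probability. This is $o(\theta_k)$ unless $r=k$ and $t=1$.

In that last case the colors of $w$ are distinct and $J=\{i\}$. To form a cycle, we choose an edge of color $i$ that is not a loop, and then $k-2$ further vertices. Thus
\[
\E[\cyc_w\mid\pi_i]=(j-\fix_{\pi_i})\frac{(j-2)_{k-2}}{j^{k-1}},\qquad g_J=(\fix_{\pi_i}-1)\frac{(j-2)_{k-2}}{j^{k-1}}.
\]
Each color lies in $k2^k(d-1)_{k-1}$ words with distinct colors, and $\sum_i(\fix_{\pi_i}-1)=\frac12\sqrt{2d-1}\,Y_1$. So these terms add up to
\[
\frac{k\,2^{k-1}(d-1)_{k-1}}{(2d-1)^{(k-1)/2}}\cdot\frac{(j-2)_{k-2}}{j^{k-1}}\,Y_1=(1+o(1))\,\frac{k\theta_k}y\,Y_1,
\]
uniformly on $R$. This proves the estimate in (ii). The stated limits follow from (i). For the necessity of $\theta_k\to0$, pass to a subsequence on which $\theta_k$ converges in $(0,\infty]$, and use that $U_1$ is non-degenerate and independent of $U_k$.
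\end{proof}

\section{Linear eigenvalue statistics}\label{sec:eig}

In this section the environment is random again. Let $T_k$ be the Chebyshev polynomials of the first kind. For $k\ge1$ put $\Gamma_k=2T_k$ if $k$ is odd, and $\Gamma_k=2T_k+(2d-2)(2d-1)^{-k/2}$ if $k$ is even. By \cite[Proposition 32]{DJPP},
\begin{equation}\label{eq:cheb}
\sum_i\Gamma_k(\lambda_i)=(2d-1)^{-k/2}\,\NB_k .
\end{equation}
Hence $\Ll_h=\frac12\sum_k\hat h_kY_k$ for every polynomial $h$. For polynomials, Theorem \ref{thm:eig} therefore follows from \eqref{eq:fixedY} and Theorem \ref{thm:gauss}(i). To go further we need a maximal inequality that is uniform in all the parameters. Let $\|h\|_*=\sup_{x\in\rr}|h(x)|e^{-x^2/8}$.

\begin{prop}\label{prop:max}
There is $C=C(y_0,S)$ such that, for all $d\ge1$, all $n\ge m\ge2/y_0$, all $q\ge1$ and all real polynomials $h$ of degree at most $q$,
\[
\Big\|\sup_R|\Ll_h|\Big\|_2\le Cq^{20}\|h\|_* .
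\]
\end{prop}

Fix $d$ and $h$. Let $\rho$ be a $d$-tuple of independent uniform permutations of a finite set, and let $B$ be a subset of size $N$. Let $P_i$ be the permutation matrix of $\rho_i^B$, and define
\[
A_B=\sum_{i=1}^d\frac{P_i+P_i^T-\frac2N\mathbf 1\mathbf 1^T}{2\sqrt{2d-1}},\qquad L_B(\rho)=\tr h(A_B)-N\int h\,d\nu_d .
\]
Here $\nu_d$ is the limiting spectral distribution, namely the Kesten--McKay law on $[-1,1]$. It integrates each $\Gamma_k$ to zero. The matrix $A_B$ has the eigenvalues $\lambda_i$, except that the trivial one is replaced by $0$. So $\Ll_h$ is the centered version of $L_B$. By \eqref{eq:cheb}, $L_B$ is an affine combination of $\NB_1,\dots,\NB_q$ with coefficients independent of $N$.

The summands of $A_B$ are independent and centered, with norm at most $d^{-1/2}$. As in \cite{AW}, repeated use of the Golden--Thompson inequality $\tr e^{X+Y}\le\tr e^Xe^Y$ gives
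\[
\E\tr e^{tA_B}\le N\cosh(t/\sqrt d)^d\le Ne^{t^2/2}.
\]
Averaging over a centered Gaussian $t$ of variance $1/2$ yields $\E\tr e^{A_B^2/4}\le\sqrt2N$. Since $(\tr h(A_B))^2\le N\tr h(A_B)^2$, we obtain
\begin{equation}\label{eq:apriori}
\|L_B(\rho)\|_2\le CN\|h\|_*
\end{equation}
with an absolute constant $C$.

Fix a transposition $\tau=(x\,x')$, and set
\[
Z^0_B=L_B(\rho),\qquad Z^1_B=L_B(\rho\tau)-L_B(\rho),\qquad \nabla_zZ^s_B=Z^s_{B\cup\{z\}}-Z^s_B .
\]

\begin{lemma}\label{lem:local}
Let $N\ge2$, let $s\in\{0,1\}$, and let $z\ne z'$ lie outside $B\cup\{x,x'\}$. Put $\Theta=Cq^{40}\|h\|_*^2$, with a sufficiently large absolute constant $C$. Then
\[
\E(Z_B^s)^2\le\frac{\Theta}{N^{s}},\qquad \E(\nabla_zZ_B^s)^2\le\frac{\Theta}{N^{s+1}},\qquad \big|\E[\nabla_zZ^s_B\,\nabla_{z'}Z^s_B]\big|\le\frac{\Theta}{N^{s+2}}.
\]
\end{lemma}

\begin{proof}
Fix which of $x,x'$ belong to $B$. Each expectation is then a function $Q(N)$ of $N$ alone. Let $g\le3$ be the exponent claimed for it. We may assume that $\rho$ acts on $B\cup\{x,x',z,z'\}$, a set of size $N+b$ with $2\le b\le4$. Call $x,x',z,z'$ \emph{marked}.

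\medskip\noindent\textbf{Step 1.} We show that $Q$ is rational and decays at the claimed rate. A cyclically non-backtracking walk of length at most $q$, in any of the graphs involved, lifts to such a walk of length at most $5q$ in the graph of $\rho$ or of $\rho\tau$. The lift is present exactly when a certain set $\Ee$ of colored edges is present in the graph of $\rho$. So every term $L$ is a linear combination of indicators $1_\Ee$ with $|\Ee|\le5q$. The coefficients are independent of $N$ and invariant under renaming unmarked points.

Passing from $\rho\tau$ to $\rho$ only exchanges the tails of edges at $x$ and $x'$. Hence every vertex of $\Ee$ other than $x,x'$ has degree at least two. If $\Ee$ meets $\{x,x'\}$, the degrees of these two points add up to at least two.

The sets that avoid $\{x,x'\}$ cancel in $Z^1$, and the sets that avoid $z$ cancel under $\nabla_z$. Thus the product defining $Q$ is a combination of indicators $1_\Ee$ with $|\Ee|\le10q$, where $\Ee$ has the same degree properties and meets at least $g$ of the sets $\{x,x'\}$, $\{z\}$, $\{z'\}$. If $\Ee$ has $u$ unmarked vertices, summing degrees gives $|\Ee|\ge u+g$. If it has $e_i$ edges of color $i$, then all its renamings together contribute a constant multiple of
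\[
\frac{(N+b-4)_u}{\prod_i(N+b)_{e_i}}=O(N^{-g}).
\]
So for $N\ge10q$, the function $Q$ is rational, it is $O(N^{-g})$, and its denominator divides $\prod_{i=-4}^{10q}(N-i)^{10q}$.

\medskip\noindent\textbf{Step 2.} The implied constant in Step 1 depends on $h$ and $d$. We make it uniform by the method of \cite{CGTV}. By Step 1,
\[
P(t)=t^2\,Q(1/t)\prod_{i=-4}^{10q}(1-it)^{10q}
\]
is a polynomial of degree $D\le152q^2$ that vanishes to order at least $g+2$ at zero. Let $N_0=C_0q^4$, where $C_0$ is a large absolute integer. For $0\le t\le1/N_0$ the product lies in $[1/2,2]$. By \eqref{eq:apriori}, $|P(1/N)|\le C\|h\|_*^2$ for all integers $N\ge N_0$.

Let $\|\cdot\|$ be the supremum norm on $[0,1/N_0]$. Markov's inequality \cite{DL} states that $\|P'\|\le2D^2N_0\|P\|$, and this is at most $\frac12N_0^2\|P\|$. Every point of the interval is within $N_0^{-2}$ of some $1/N$ with $N\ge N_0$. Hence $\|P\|\le C\|h\|_*^2+\frac12\|P\|$. Iterating Markov's inequality and using Taylor's formula, we get
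\[
|P(1/N)|\le C(N_0^2/N)^{g+2}\|h\|_*^2,\qquad N\ge N_0 .
\]
Therefore $|Q(N)|\le CN_0^{10}N^{-g}\|h\|_*^2$. For $N<N_0$ the same bound follows directly from \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
We take the supremum first in dimension and then in time. Let $\mathcal F_B$ be generated by $\rho^{B\cup\{x,x'\}}$. Enlarge the ground set so that it has $r$ points $z$ outside $B\cup\{x,x'\}$. The variables $\nabla_zZ_B^s$ are exchangeable and have the same conditional mean given $\mathcal F_B$. Apply Jensen's inequality to their average and let $r\to\infty$. By Lemma \ref{lem:local},
\[
\E\big(\E[\nabla_zZ_B^s\mid\mathcal F_B]\big)^2\le\E[\nabla_zZ^s_B\,\nabla_{z'}Z^s_B]\le\Theta N^{-s-2}.
\]
Split $\{j_0,\dots,m\}$ into at most three blocks, inside which no step $j\to j+1$ adds $x$ or $x'$. On each block, write $Z^s_{[j]}$ as the sum of its initial value, a predictable part and a martingale for the filtration $(\mathcal F_{[j]})$. The last display bounds the predictable part. Lemma \ref{lem:local} and Doob's inequality bound the other two. We get
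\[
\Big\|\max_{j_0\le j\le m}|Z^s_{[j]}|\Big\|_2\le C\sqrt\Theta\,m^{-s/2}.
\]
Let $\Phi(\rho)=\max_{j_0\le j\le m}|L_{[j]}(\rho)|$. We have shown that $\|\Phi(\rho)\|_2\le C\sqrt\Theta$, and that $\|\Phi(\rho\tau)-\Phi(\rho)\|_2\le C\sqrt{\Theta/m}$ for every $\tau$.

The chain $\rho(l)=(\pi_i\tau_1\cdots\tau_l)_{i\le d}$ is stationary and reversible. Let $\Phi_l=\Phi(\rho(l))$, and let $\Psi_l=\E[\Phi_{l+1}\mid\rho(l)]=\E[\Phi_{l-1}\mid\rho(l)]$. Then
\[
\Phi_{l+1}-\Phi_{l-1}=(\Phi_{l+1}-\Psi_l)-(\Phi_{l-1}-\Psi_l).
\]
The first bracket is a forward martingale difference and the second is a backward one. Each has $L^2$ norm at most $C\sqrt{\Theta/m}$. Sum over $l$ of a given parity and apply Doob's inequality in both directions. For every integer $K\ge0$ this gives
\[
\E\max_{l\le K}\Phi_l^2\le C\Theta(1+K/m).
\]
The number of steps $K(S)$ is independent of the chain and has mean $mS/2$. Finally, $\sup_R|\Ll_h|\le\max_{l\le K(S)}\Phi_l+\E\Phi_0$.
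\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eig}]
Let $f$ be admissible with index $r$, and put $\|f\|_{(r)}=\sum_{i<r}|f^{(i)}(0)|+\|f^{(r)}\|_\infty$. Take $q\ge r$ and $b=4\sqrt q$. Jackson's theorem \cite{DL} gives a polynomial $h$ of degree at most $q$ with
\[
\sup_{[-b,b]}|f-h|\le C_r(b/q)^r\|f^{(r)}\|_\infty .
\]
For $|x|\ge b$, the extremal property of $T_q$ gives $|h(x)|\le(2|x|/b)^q\sup_{[-b,b]}|h|$, while $(2|x|/b)^qe^{-x^2/8}\le2^qe^{-2q}$. Since $|f(x)|\le\|f\|_{(r)}(1+|x|)^r$, we conclude that $\|f-h\|_*\le C_r\|f\|_{(r)}q^{-r/2}$.

Let $h^{[l]}$ be this polynomial for $q=2^l$. Apply Proposition \ref{prop:max} to the differences $h^{[l+1]}-h^{[l]}$ and sum. As $r\ge41$, we obtain, uniformly in $m$, $n$ and $d$,
\begin{equation}\label{eq:smooth}
\Big\|\sup_R|\Ll_f-\Ll_{h^{[l]}}|\Big\|_2\le C\|f\|_{(r)}2^{-l/2},\qquad \Big\|\sup_R|\Ll_f|\Big\|_2\le C\|f\|_{(r)} .
\end{equation}
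Each $\Ll_{h^{[l]}}$ converges weakly. By Fatou's lemma, the limits form a Cauchy sequence for the $L^2$ norm of the supremum. By \eqref{eq:smooth}, $\Ll_f$ converges weakly to the limit of this sequence. The argument applies to finitely many $f$ at once.

It remains to identify the limit. By \eqref{eq:cov} and Lemma \ref{lem:mass}, both $U_k(\alpha)$ and $U^{(d)}_k(\alpha)$ have $L^2$ norm at most $2k$. Also
\[
\sum_kk\,\big|\hat h^{[l+1]}_k-\hat h^{[l]}_k\big|\le C4^l\|h^{[l+1]}-h^{[l]}\|_*,
\]
which is summable in $l$. So at each point the limit equals the stated series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gff}]
Let $\varphi$ be smooth and supported in a fixed compact subset of $\mathbb D_+$. Choose $y_0$ smaller than the distance from this set to the origin. Then
\[
\langle H(\cdot,v),\varphi\rangle=\sqrt{\frac\pi2}\int_{y_0}^1\Ll_{f_y}(y,v)\,y\,dy,\qquad f_y(x)=\int_0^\pi1_{\{\cos\vartheta\le x\}}\,\varphi(ye^{i\vartheta})\,d\vartheta .
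\]
The derivative of $f_y$ is smooth and supported in a fixed compact subset of $(-1,1)$, and $\|f_y\|_{(41)}\le C\|\varphi\|_{C^{40}}$. By \eqref{eq:smooth},
\begin{equation}\label{eq:height}
\Big\|\sup_{v\le S}|\langle H(\cdot,v),\varphi\rangle|\Big\|_2\le C\|\varphi\|_{C^{40}} .
\end{equation}
Integration by parts shows that the $k$th coefficient of $f_y$ is $\frac2{\pi k}\int_0^\pi\varphi(ye^{i\vartheta})\sin k\vartheta\,d\vartheta$. So for products $\varphi=\varphi_1(y)\varphi_2(\vartheta)$, Theorem \ref{thm:eig} gives joint convergence of the processes $\langle H,\varphi\rangle$ to the continuous processes $\langle\mathcal H,\varphi\rangle$, where
\[
\mathcal H(ye^{i\vartheta},v)=\frac1{\sqrt{2\pi}}\sum_{k\ge1}\frac{U_k(y,v)}k\,\sin k\vartheta .
\]
Linear combinations of products are dense among test functions, so \eqref{eq:height} extends this convergence to all $\varphi$.

Regard $\psi H$ as a function on the torus $[-\pi,\pi]^2$. For distributions supported in the support of $\psi$, the $H^{-42}$ norms of the torus and of the plane are equivalent. Any finite set of Fourier coefficients of $\psi H$ converges as a process. By \eqref{eq:height},
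\[
\E\sup_{v\le S}\sum_{\xi\in\mathbb Z^2,\,|\xi|>M}\frac{|\langle H(\cdot,v),\psi e^{i\xi\cdot z}\rangle|^2}{(1+|\xi|)^{84}}\le C\sum_{|\xi|>M}(1+|\xi|)^{-4}.
\]
This tends to zero as $M\to\infty$, uniformly in $m$, and the same bound holds for $\mathcal H$ by Fatou's lemma. This proves the convergence in $D([0,S],H^{-42}(\rr^2))$ and the continuity of the limit.

By \eqref{eq:cov}, the covariance kernel of $\mathcal H$ is
\[
\frac1\pi\sum_{k\ge1}\frac{\gamma_+^k+\gamma_-^k}{k}\,\sin k\vartheta\,\sin k\vartheta',
\]
which sums to \eqref{eq:kernel}. At equal times $\gamma_+=y/y'$ and $\gamma_-=0$. The kernel is then $\frac1{2\pi}\log\big|\frac{z-\bar z'}{z-z'}\big|$, the Green function of the upper half plane.
\end{proof}

\end{document}
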